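# Strong padded decompositions of minor-free graphs by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser proved that $K_r$-minor-free graphs have strong-diameter padded decompositions with padding parameter $O(r)$. We give a short, self-contained proof. One double count replaces the potential function, the optional stopping argument and the bound on the number of "threatening skeletons". The proof also extends the guarantee from balls of radius $\Omega(\Delta/r)$ to balls of radius $\Omega(\Delta)$, which answers a question of Filtser.

## 1. Introduction

Graphs are finite and undirected, with nonnegative edge lengths. We write $B_G(z,t)$ for the closed ball of radius $t$ around $z$. For a vertex set $X$, we write $d_X$ for distance in the induced subgraph $G[X]$. The *strong diameter* of $X$ is its diameter under $d_X$. Its *weak diameter* is measured in $G$ instead. A set is *uncut* by a partition if it lies in a single part.

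A *strong $(\beta,\delta,\Delta)$-padded decomposition* of $G$ is a random partition of $V(G)$ into clusters of strong diameter at most $\Delta$ such that

$$\Pr[B_G(z,\gamma\Delta)\text{ is uncut}]\ge e^{-\beta\gamma}\qquad\text{for all } z\in V(G),\ 0\le\gamma\le\delta .$$

**Theorem 1.** *Let $r\ge2$ and $\Delta>0$. Every $K_r$-minor-free graph has a strong $(384r,\frac1{64},\Delta)$-padded decomposition, which can be sampled in polynomial time.*

As in previous work, drawing a uniform or truncated exponential real number counts as one operation.

### Previous results

For weak diameter, Klein, Plotkin and Rao [8] obtained $\beta=O(r^3)$. This was improved to $O(r^2)$ by Fakcharoenphol and Talwar [6], and to $O(r)$ by Abraham, Gavoille, Gupta, Neiman and Talwar [1]. Conroy and Filtser [5] reached the optimal $O(\log r)$, using the buffered cop decompositions of Chang et al. [4]. Their proof does not give strong diameter.

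For strong diameter, Abraham, Gavoille, Malkhi and Wieder [2] gave an edge-cutting bound exponential in $r$. Then [1] obtained $\beta=O(r^2)$ with $\delta=\Omega(1/r^2)$. The main theorem of Filtser [7, Theorem 3] gives $\beta=O(r)$ with $\delta=\Omega(1/r)$. It is listed as the state of the art in [5], and I know of no later improvement or simpler proof.

Filtser's construction has two stages. It first carves the graph into pieces, each a random neighbourhood of a "skeleton" of at most $r$ shortest paths. It then splits each piece into clusters. The analysis has four parts:

1. Estimate the drift of a potential function on the changing vector of distances from a vertex to nearby pieces.
2. Apply optional stopping to a submartingale, to show that $e^{O(r)}$ skeletons threaten the vertex in expectation.
3. Convert this count into a padding bound.
4. Analyse the second stage, which uses truncated exponential shifts.

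The conference version of [7] takes parts 1–3 from [1]. The full version simplifies them by using unbounded radii, at the price of recursing on oversized pieces.

### What is new

We keep the two-stage construction. The first stage is due to [1], building on Andreae's strategy for cops and robbers [3]. The second is the random-shift clustering of Miller, Peng and Xu [9], applied to a net of the skeleton as in [7]. Our contribution is the analysis.

* **Parts 1–3 become one double count** (Lemma 2), followed by Markov's inequality. The factor $e^{-y_i}$ in the count is a relative of the summands of the potential in [1, 7]. However, we do not track changing distances or count threateners, and we use no martingale and no recursion.
* **Part 4 becomes a translation of one coordinate in a cube** (Lemma 4). Uniform shifts suffice.
* **The range $\delta$ becomes an absolute constant.** This settles Open Problem 3 in the full version of [7].

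Sections 2–4 prove Theorem 1 without relying on any cited result. Section 5 shows that the same translation also reproves Filtser's theorem on sparse nets and its corollary for doubling graphs.

## 2. Carving the graph into pieces

Let $G$ be $K_r$-minor-free with $n$ vertices. Put $L=4r$, and rescale lengths so that $\Delta=8L$.

Let $R_1,\dots,R_n$ be independent, with density $ce^{-t}$ on $[0,L]$, where $c=1/(1-e^{-L})$. Then

$$\Pr[R_i\ge t]\le ce^{-t}\quad\text{for all real }t,\qquad\quad \Pr[R_i\ge t]\ge \tfrac12ce^{-t}\quad\text{for }0\le t\le L-1. \tag{1}$$

Initially all vertices are unassigned. While some remain unassigned, perform step $i=1,2,\dots$ as follows.

1. Choose a component $C_i$ of the graph induced by the unassigned vertices, and choose a root in $C_i$.
2. For each earlier piece adjacent to $C_i$, take a shortest path in $G[C_i]$ from the root to a vertex with a neighbour in that piece. The *skeleton* $T_i$ consists of the root and these paths.
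3. Assign the vertices of the new *piece* $S_i=\{v\in C_i: d_{C_i}(T_i,v)\le R_i\}$.

All choices follow a fixed rule, so $C_i$ and $T_i$ are determined by $R_1,\dots,R_{i-1}$. Each piece is nonempty and connected, and there are at most $n$ steps.

The following standard observation [1, 3] is our only use of the excluded minor.

**Lemma 1.** *At most $r-2$ earlier pieces are adjacent to $C_k$.*

*Proof.* Suppose $S_i$ and $S_j$ are adjacent to $C_k$, where $i<j<k$. The set $S_j\cup C_k$ is connected and was unassigned before step $j$, so it lies in $C_j$. Hence $S_i$ is adjacent to $C_j$, and by construction it is adjacent to $T_j\subseteq S_j$. Thus $C_k$ and the earlier pieces adjacent to it are disjoint, connected and pairwise adjacent. They form a clique minor, so there are at most $r-1$ of these sets. ∎

## 3. The double count

Fix a vertex $z$ and a number $0\le s\le r$, and let $B=B_G(z,s/2)$. The graph $G[B]$ is connected and has diameter at most $s$.

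Call step $i$ *active* if $B\subseteq C_i$. For an active step, define its *distance* and *weight* by

$$h_i=d_{C_i}(T_i,B),\qquad w_i=ce^{-h_i}.$$

These are determined by $R_1,\dots,R_{i-1}$. All sums in this section run over active steps. Let $W=\mathbb E\sum_i w_i$.

The key lemma says that the weighted average of the distances, capped at $L$, is less than $r$.

**Lemma 2.** $\displaystyle \mathbb E\sum_i w_i\min(h_i,L)\le (r-2)\,W.$

*Proof.* Call an active step $i$ a *miss* if $R_i<h_i$, and in that case put $y_i=h_i-R_i$. For a miss $i$, take a shortest path from $T_i$ to $B$ in $G[C_i]$. The piece $S_i$ removes an initial segment of this path, and the remaining segment has length at most $y_i$. Let $A_i$ be the union of $B$ and this remaining segment. Then:

* **(a)** $A_i$ is connected, adjacent to $S_i$, and still unassigned after step $i$.
* **(b)** Every vertex of $A_i$ is within distance $y_i$ of $B$ in $G[A_i]$.

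Write $i\to j$ if $i$ is a miss, $j>i$, and $A_i\subseteq C_j$. This event is determined by $R_1,\dots,R_{j-1}$, and it implies that $j$ is active. We estimate

$$X=\mathbb E\sum_{(i,j):\,i\to j}w_j$$

in two ways.

*Fix $j$.* If $i\to j$, then $S_i$ is adjacent to $C_j$ by (a). By Lemma 1 there are at most $r-2$ such $i$. Hence $X\le(r-2)W$.

*Fix $i$.* Condition on values of $R_1,\dots,R_i$ for which $i$ is a miss. Some later piece $S_j$ is the first to meet $A_i$. Since $A_i$ is connected, that step satisfies $i\to j$.

On the other hand, by (b), a step $j$ with $i\to j$ can meet $A_i$ only if $R_j\ge h_j-y_i$. Given $R_1,\dots,R_{j-1}$, this has probability at most $e^{y_i}w_j$, by (1). The union bound therefore gives

$$1\le e^{y_i}\;\mathbb E\Big[\sum_{j:\,i\to j}w_j\ \Big|\ R_1,\dots,R_i\Big].$$

Divide by $e^{y_i}$, sum over the misses and take expectations. Integrating over $R_i$ in the $i$-th term, we get

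$$X\ \ge\ \mathbb E\sum_{i\text{ a miss}}e^{R_i-h_i}\ =\ \mathbb E\sum_i\int_0^{\min(h_i,L)}e^{t-h_i}\,ce^{-t}\,dt\ =\ \mathbb E\sum_i w_i\min(h_i,L).\qquad∎$$

*Remark (not needed below).* The meaning of the lemma is clearest when $L=\infty$ and $B=\{z\}$. Then $w_i$ is exactly the conditional probability that step $i$ captures $z$, so $W=1$. The lemma then says that the expected distance from $z$ to the skeleton of its piece is at most $r-2$.

We never need to estimate $W$. It cancels when we compare the probability of cutting $B$ with the probability of capturing all of $B$.

**Lemma 3.** *The probability $p$ that $B$ lies in a single piece is at least $e^{-4s}$.*

*Proof.* The first step whose piece meets $B$ is active, and no later step is active. So exactly one active step has $R_i\ge h_i$. If this step has $R_i\ge h_i+s$, then $B\subseteq S_i$. Hence $B$ can be cut only if some active step has $h_i\le R_i<h_i+s$, and

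$$1-p\ \le\ \mathbb E\sum_i\int_{h_i}^{h_i+s}ce^{-t}\,dt\ =\ (1-e^{-s})\,W.$$

By Lemma 2 and Markov's inequality, the steps with $h_i>2r$ have expected total weight at most $W/2$. Every other active step has $h_i+s\le3r\le L-1$. By (1), such a step captures all of $B$ with conditional probability at least $\frac12e^{-s}w_i$. Captures at different steps are disjoint events, so

$$p\ \ge\ \tfrac12e^{-s}\;\mathbb E\sum_{i:\,h_i\le2r}w_i\ \ge\ \tfrac14e^{-s}\,W.$$

The two bounds give $1-p\le4(e^s-1)\,p$. Since $1+4x\le(1+x)^4$ for $x\ge0$, we conclude that

$$1\le\big(1+4(e^s-1)\big)\,p\le e^{4s}p.\qquad∎$$

## 4. Splitting the pieces

Let $H$ be a connected graph with distance $d$, and let $D>0$. Let $N\subseteq V(H)$ be a set of *centres* such that

$$\text{every vertex has a centre within distance }D\text{, and at most }\tau\text{ centres within distance }2D. \tag{2}$$

Give each centre $x$ an independent uniform *shift* $\sigma_x\in[0,D]$. The *score* of $x$ at a vertex $v$ is $d(x,v)-\sigma_x$. The centre with the lowest score *wins* $v$, with ties broken by a fixed order on $N$. The vertices won by a centre form its cluster.

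**Lemma 4.** *Every cluster has strong diameter at most $4D$. For every vertex $z$ and every $0\le s\le D$, the ball $B_H(z,s/2)$ is uncut with probability at least $(1-s/D)^\tau$.*

*Proof.* The diameter argument is standard [7, 9]. Suppose $x$ wins $v$. Some centre has score at most $D$ at $v$, so $d(x,v)\le D+\sigma_x\le2D$. Moving a distance $t$ from $v$ along a shortest path to $x$ lowers the score of $x$ by exactly $t$, and lowers every other score by at most $t$. So $x$ wins the whole path, and its cluster has strong diameter at most $4D$.

For the padding, let $E_x\subseteq[0,D]^N$ be the set of shift vectors for which $x$ wins $z$ and $\sigma_x\le D-s$. Translate $E_x$ by adding $s$ to the coordinate $\sigma_x$. The translate stays in the cube and has the same volume.

On the translate, $x$ wins every vertex of $B_H(z,s/2)$. Indeed, its lead over each other centre at $z$ has grown by $s$, while moving from $z$ to a vertex of the ball changes each score by at most $s/2$. The translates for different $x$ are disjoint, because they have different winners at $z$. Therefore

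$$\Pr[B_H(z,s/2)\text{ is uncut}]\ \ge\ \sum_{x\in N}\Pr[E_x]\ =\ \Pr[\text{the winner of }z\text{ has shift at most }D-s].$$

The last event occurs whenever all centres within distance $2D$ of $z$ have shift at most $D-s$. By (2), this has probability at least $(1-s/D)^\tau$. ∎

**Proof of Theorem 1.** Carve $G$ into pieces as in Section 2, and consider a piece $S_i$. By Lemma 1, its skeleton is a union of at most $r$ shortest paths of $G[C_i]$, counting a lone root as a path. Since $T_i\subseteq S_i\subseteq C_i$, these are also shortest paths of $H=G[S_i]$.

On each path choose a maximal set of vertices at pairwise distance greater than $L$, and let $N$ be the union of these sets. We check (2), measuring distances in $H$.

* Every vertex is within distance $L$ of $T_i$, because a shortest path from it to $T_i$ in $G[C_i]$ stays inside $S_i$. Hence it is within distance $2L$ of $N$.
* Consider the centres chosen on one path that are within distance $4L$ of a given vertex. They lie on a subpath of length at most $8L$ and are more than $L$ apart, so there are at most $8$ of them.

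Thus (2) holds with $D=2L=8r$ and $\tau=8r$. Split every piece by Lemma 4, using fresh randomness. All clusters have strong diameter at most $4D=\Delta$.

Now let $z\in V(G)$ and $0\le\gamma\le\frac1{64}$. Put $s=2\gamma\Delta=64r\gamma\le r$, so that $B=B_G(z,s/2)=B_G(z,\gamma\Delta)$. By Lemma 3, $B$ lies in a single piece $S$ with probability at least $e^{-4s}$.

Condition on any such outcome of the carving. Since $B$ contains a shortest path from $z$ to each of its vertices, $B\subseteq B_{G[S]}(z,s/2)$. By Lemma 4, $B$ remains uncut with probability at least

$$\Big(1-\frac{s}{8r}\Big)^{8r}\ge e^{-2s},$$

where we used $1-x\ge e^{-2x}$ for $0\le x\le\frac12$. Altogether, $B$ is uncut with probability at least $e^{-6s}=e^{-384r\gamma}$.

There are at most $n$ pieces, and each is built and split by polynomially many shortest-path computations. ∎

## 5. Sparse nets and doubling graphs

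This section is not needed for Theorem 1. Changing the distribution of the shifts in Lemma 4 recovers Filtser's technical theorem [7, Theorem 1]. That theorem assumes at most $\tau$ centres within distance $3D$, and here $2D$ is enough.

**Theorem 2.** *If $H$ has a set of centres satisfying (2), then it has a strong $(48\ln(2\tau),\frac1{16},4D)$-padded decomposition, which can be sampled in polynomial time given the centres.*

*Proof.* Rescale so that $D=1$. Put $\lambda=2\ln(2\tau)$, and draw the shifts with density $g(t)=\lambda e^{-\lambda t}/(1-e^{-\lambda})$ on $[0,1]$. The diameter bound is unchanged.

For $0\le\gamma\le\frac1{16}$, put $s=8\gamma\le\frac12$ and $q=\Pr[\sigma_x>1-s]$. Since $g$ is decreasing, $q\le\frac12$ and $q\le s\,g(\frac12)\le\lambda s/\tau$. The translation in Lemma 4 now multiplies probabilities by exactly $e^{-\lambda s}$. So $B_H(z,4\gamma)$ is uncut with probability at least

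$$e^{-\lambda s}(1-q)^\tau\ \ge\ e^{-\lambda s-2q\tau}\ \ge\ e^{-3\lambda s}\ =\ e^{-48\ln(2\tau)\,\gamma}.\qquad∎$$

Suppose $H$ has doubling dimension $k\ge1$, meaning that every ball is covered by $2^k$ balls of half its radius. Let $N$ be a maximal set of vertices at pairwise distance greater than $D$. A ball of radius $2D$ is covered by $4^k$ balls of radius $D/2$, and each of these contains at most one centre. So (2) holds with $\tau=4^k$. Taking $D=\Delta/4$ gives a strong $(O(k),\frac1{16},\Delta)$-padded decomposition, which is [7, Corollary 1].
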